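\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}

\title[Harnack inequality for functions of sub-Laplacians]{A characterization of the Harnack inequality for Bernstein functions of sub-Laplacians in Carnot groups}
\author{Claude}
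\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be a sub-Laplacian in a Carnot group. We determine all Bernstein functions $\phi$ for which $\phi(\cL)$ satisfies an invariant Harnack inequality on Carnot-Carath\'eodory balls. The criterion is explicit and involves the group only through its homogeneous dimension. In Euclidean spaces it answers a question of Malmquist and Murugan on subordinate Brownian motions. For the fractional powers $\cL^s$ it gives a constant independent of $s\in(0,1]$. We also prove a bound for the Harnack constant that holds for every $\phi$ and has optimal order.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{introduction}

A function that is nonnegative on all of $\R^n$ and solves $(-\Delta)^su=0$ in a ball satisfies a scale invariant Harnack inequality. Caffarelli \& Silvestre \cite{CS} derived this classical fact from a degenerate elliptic equation in one more variable. Ferrari \& Franchi \cite{FF} carried their method over to the positive sub-Laplacian $\cL$ of a Carnot group $\G$. They proved that for each $s\in(0,1)$ there are $C$ and $b$ such that
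\begin{equation}\label{harnack}
\sup_{B_c(x,r)}u\le C\inf_{B_c(x,r)}u
\end{equation}
whenever $u\ge0$ belongs to the Sobolev space $W^{2s,2}_\G(\G)$ and $\cL^su=0$ in the Carnot-Carath\'eodory ball $B_c(x,br)$. Fractional powers of more general generators were later treated in \cite{BGMN} and \cite{BLS}. For measurable kernels with power-like scaling, see \cite{CKW} and \cite{PP}.

The powers form one family within the class of \emph{Bernstein functions}
\begin{equation}\label{bernstein}
\phi(\lambda)=a+\beta\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\mu(dt),
\end{equation}
where $a,\beta\ge0$ and $\mu$ is a positive measure with $\int\min(1,t)\,\mu(dt)<\infty$. By Schoenberg's theorem, these are exactly the functions for which $-\phi(-\Delta)$ generates a sub-Markov semigroup in every dimension (see \cite{SSV}). In Euclidean spaces, the Harnack inequality for $\phi(-\Delta)$ is known in the following cases:
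\begin{itemize}
\item at small scales, under monotonicity and regularity assumptions and an upper scaling condition on $\phi'$ (Kim \& Mimica \cite{KM});
\item under a lower scaling condition on $\phi$ (Grzywny \cite{G}), or under a scaling condition on the jump kernel (Grzywny \& Kwa\'snicki \cite{GK});
\item for pure jump processes whose kernel is doubling at all scales and satisfies, scale by scale, one of two inequalities involving its truncated second moment (Malmquist \cite[Theorem 1.4]{M}).
\end{itemize}
On the other hand, Malmquist \& Murugan \cite{MM} found Bernstein functions for which the inequality fails; see also \cite[Example 1.15]{M}. They posed the problem of finding a necessary and sufficient condition. In this paper we solve that problem in every Carnot group.

We always assume that $\phi$ is not constant. Let $Q$ be the homogeneous dimension of $\G$, and for $r>0$ put
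\begin{equation}\label{thetanu}
\theta(r):=\frac{r^{-2}\phi'(r^{-2})}{\phi(r^{-2})}\in(0,1],\qquad
\nu(r):=\int_{(0,\infty)}(4\pi t)^{-Q/2}e^{-r^2/4t}\,\mu(dt).
\end{equation}
Thus $2\theta(r)$ is the order of the operator at scale $r$, and $\nu$ is the jump kernel of $\phi(-\Delta)$ in $\R^Q$. Given $A\ge6$, we say that $\phi$ satisfies \emph{condition $(C_A)$ at scale $r$} if either $\theta(r)>1/A$, or both of the following hold:
\begin{align}
\nu(\rho)&\ge A^{-\rho/r}\,\nu(r)\quad\text{for all }\rho\ge r,\label{Ca}\\
r^Q\nu(r)&\ge\theta(r)^A\,\phi(r^{-2}).\label{Cb}
\end{align}
The condition becomes weaker as $A$ grows. Solutions are understood in the sense of distributions (Definition \ref{solution}), with no Sobolev regularity assumed; nonnegative ones turn out to be continuous.

\medskip

\noindent\textbf{Theorem.}
\textsl{Let $\phi$ be a nonconstant Bernstein function, $b>1$ and $0<r_0\le\infty$. The following statements are equivalent:
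\begin{itemize}
\item there is $C$ such that \eqref{harnack} holds for all $x\in\G$, all $r<r_0$ and all $u\ge0$ on $\G$ with $\phi(\cL)u=0$ in $B_c(x,br)$;
\item there is $A$ such that $\phi$ satisfies $(C_A)$ at every scale $r<r_0$.
\end{itemize}
Moreover, $C$ can be bounded in terms of $\G,b,A$, and $A$ can be bounded in terms of $\G,b,C$.}

\medskip

Here are some consequences and a complement, all proved in Section \ref{main}.
\begin{itemize}
\item The theorem of \cite{FF} holds for every $b>1$ and all nonnegative distributional solutions, with a constant independent of $s\in(0,1]$.
\item The operator $\phi(\cL)$ satisfies the invariant Harnack inequality if and only if $\phi(-\Delta)$ does in $\R^Q$. The dimension matters: for one and the same $\phi$, the inequality may hold in $\R^3$ and fail in the first Heisenberg group.
\item The inequality holds for $\log(1+\cL)$. It fails for some \emph{complete} Bernstein functions, although all of these admit an extension of Caffarelli-Silvestre type in $\R^n$ \cite{KwM}.
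\item For every $\phi$ and every $r$, \eqref{harnack} holds with the constant $\exp(C/\sqrt{\theta(r)})$, where $C$ depends only on $\G$ and $b$. The order $\theta^{-1/2}$ is optimal.
\end{itemize}

The closest earlier results are those of \cite{M} and \cite{MM}. The alternative between a lower bound for $\theta$ and \eqref{Cb} corresponds to the alternative in \cite[Theorem 1.4]{M}. The obstruction in \cite[Theorem 1.1]{MM} is, roughly, a failure of \eqref{Ca} for $\rho$ comparable with $r$. What is new, already in $\R^n$, is that global doubling can be replaced by \eqref{Ca} at the scales of small order, and that the resulting condition is necessary. We do not treat the wider class of isotropic unimodal L\'evy processes considered in those papers.

The proof uses neither an extension problem nor radial symmetry. From a subordinator with Laplace exponent $\phi$, stopped at its first passage above a level, we build a compactly supported parametrix. This gives a mean value formula, and hence an upper bound for solutions that is uniform in $\phi$; Euclidean estimates of this kind appear in \cite{BKK} and \cite{GK}. Lower bounds come from a touching argument in the style of Silvestre \cite{S} and from the killed heat kernel. When $\theta$ is small we separate the large jumps (Meyer's decomposition, as in \cite{M}). The upper and lower bounds then match provided a high moment of the small jumps is controlled by the density of the large ones. Conversely, the Harnack inequality for Green functions forces this moment bound, and the Harnack inequality for Poisson kernels forces \eqref{Ca}.

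Section \ref{preliminary} contains notation and heat kernel estimates. In Section \ref{operators} we define $\phi(\cL)$ and prove the estimates that hold for all $\phi$. Section \ref{main} contains the proof of the theorem and its consequences.

\section{Preliminary results}\label{preliminary}

Let $\G$ be a Carnot group of step $\kappa$, with Lie algebra $V_1\oplus\dots\oplus V_\kappa$ and homogeneous dimension $Q=\sum_i i\dim V_i$; see \cite{BLU} for background. We identify $\G$ with $\R^n$ through exponential coordinates, so that the unit element is $0$ and Lebesgue measure is a Haar measure. The dilations are denoted by $\delta_r$. We fix a basis $X_1,\dots,X_m$ of $V_1$ and put
$$
\nabla_\G:=(X_1,\dots,X_m),\qquad \cL:=-\sum_{i=1}^mX_i^2 .
$$
The Carnot-Carath\'eodory distance $d_c$ is geodesic, left invariant and homogeneous. On compact sets it is bounded by a multiple of the $1/\kappa$-th power of the Euclidean distance. We write $|x|:=d_c(0,x)=|x^{-1}|$ and $B_r:=B_c(0,r)$. The curve $\rho\mapsto\exp(\rho X_1)$ is a geodesic of unit speed. Convolution is defined by $f*g(x)=\int f(y)g(y^{-1}x)\,dy$, so that $X_i(f*g)=f*X_ig$. We write $\cD(\Omega)=C_c^\infty(\Omega)$.

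Unless otherwise stated, $c$ and $C$ are positive constants depending only on $\G$ (with its basis) and on their subscripts.

The heat kernel $h_t$, defined by $e^{-t\cL}f=f*h_t$, satisfies $h_t(x)=h_t(x^{-1})=t^{-Q/2}h_1(\delta_{1/\sqrt t}x)$. We let $h_0$ be the Dirac mass at $0$. We use the following known estimates, where $k\ge0$:
\begin{gather}
h_t(x)\ge c\,t^{-Q/2}e^{-C|x|^2/t},\qquad |X_{i_1}\cdots X_{i_k}h_t(x)|\le C_k\,t^{-(Q+k)/2}e^{-|x|^2/5t},\label{gauss}\\
h_t(x)\le C\,t^{-Q/2}(1+|x|^2/t)^{Q/2}e^{-|x|^2/4t},\label{sharp}\\
h_s(x)\le C\,h_t(x)\quad\text{for }t/2\le s\le t.\label{phi}
\end{gather}
For \eqref{gauss}, and for the parabolic Harnack inequality of which \eqref{phi} is a special case, see \cite[Chapter IV]{VSC}. For \eqref{sharp}, see \cite{CoSi}.

Let $W$ be the diffusion generated by $-\cL$, and let $h^D_t(x,y)$ be its transition density when it is killed on leaving an open set $D$.

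\begin{lemma}\label{dirichlet}
There is $\Lambda\ge10$, depending only on $\G$, such that $h_t^D(x,y)\ge\frac12h_t(x^{-1}y)$ whenever $D\supset B_\Lambda$, $x,y\in B_5$ and $0<t\le25$.
\end{lemma}

\begin{proof}
By the strong Markov property and \eqref{gauss}, for large $\Lambda$ we have
$$
h_t(x^{-1}y)-h^D_t(x,y)\le\sup_{s\le t,\ |z|\ge\Lambda-5}h_s(z)\le Ct^{-Q/2}e^{-(\Lambda-5)^2/5t}.
$$
Since $|x^{-1}y|\le10$, the right-hand side is at most $\frac12h_t(x^{-1}y)$ when $\Lambda$ is large enough.
\end{proof}

The next lemma replaces radial monotonicity. Bounds of this form for jump kernels were introduced in \cite{BBK}.

\begin{lemma}\label{ujs}
If $|x|\ge2$ and $t>0$, then $h_t(x)\le C\int_{B_c(x,1)}h_t(y)\,dy$.
\end{lemma}

\begin{proof}
Put $w(s,y)=h_s(y)$ for $s>0$ and $w(s,y)=0$ for $s\le0$. This is a smooth solution of the heat equation in $\R\times B_c(x,1)$. Multiply $w$ by a cut-off function equal to $1$ near $(t,x)$, represent the product by means of the fundamental solution, and integrate by parts. This gives the usual bound
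$$
w(t,x)\le C\int_{t-1}^t\int_{B_c(x,1)}w(s,y)\,dy\,ds .
$$
It remains to see that $h_s(y)\le Ch_t(y)$ for $|y|\ge1$ and $\max(0,t-1)<s\le t$. For $t\ge2$ this is \eqref{phi}. Let $t<2$. By \eqref{gauss}, there is $k=k(\G)$ such that $h_s(y)\le Ce^{-|y|^2/10s}\le Ch_t(y)$ when $s\le2^{-k}t$. For larger $s$, apply \eqref{phi} at most $k$ times.
\end{proof}

The following estimate was recently obtained by Baudoin \& Yang \cite[Corollary 4.6 and Proposition 8.12]{BY} from a Li-Yau inequality. To keep the paper self-contained, we give a direct proof.

\begin{proposition}\label{loggrad}
For all $t>0$ and $x\in\G$,
$$|\nabla_\G\log h_t(x)|\le C\big(t^{-1/2}+|x|/t\big).$$
\end{proposition}

\begin{proof}
By scaling we may take $t=1$.

\step1 By \eqref{gauss} there is $K>1$ with $|\nabla_\G h_s|\le Cs^{-1/2}h_{Ks}$. Hence $|\nabla_\G h_1|\le h_{1-s}*|\nabla_\G h_s|\le Cs^{-1/2}h_{1+(K-1)s}$. Taking $s=(2+|x|)^{-2}$ and using \eqref{sharp}, we get
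\begin{equation}\label{upgrad}
h_1(x)+|\nabla_\G h_1(x)|\le C(1+|x|)^{Q+1}e^{-|x|^2/4}.
\end{equation}

\step2 We claim that
\begin{equation}\label{varadhan}
h_1(x)\ge c\exp\big(-|x|^2/4-C|x|^{2-1/\kappa}\big).
\end{equation}
Let $|z|=1$, let $\eps>0$ be small, and put $\eta=\eps^{1/\kappa}$, $T=1-\eta$. Take a geodesic $\gamma:[0,T]\to\G$ from $0$ to $z$, with $\dot\gamma=\sum\alpha_iX_i(\gamma)$ and $|\alpha|=1/T$. Let $\mathsf w$ be a standard Brownian motion in $\R^m$, and solve the Stratonovich equation
$$
d\Xi=\sum_iX_i(\Xi)\circ\big(\sqrt2\,\eps\,d\mathsf w^i+\alpha_i\,dt\big),\qquad\Xi_0=0 .
$$
Stop $\Xi$ when its Euclidean distance from $\gamma$ reaches $1$. Gronwall's lemma shows that the supremum of this distance has second moment at most $C\eps^2$. Thus $\Xi_T$ lies in $E:=B_c(z,C\eta)$ with probability at least $3/4$.

Put $\ell=\alpha/(\sqrt2\eps)$, so that $\int_0^T|\ell|^2dt=1/(2\eps^2T)\le\eps^{-2}$. Then $\int_0^T\ell\cdot d\mathsf w\le2/\eps$ with probability at least $3/4$. For $\alpha=0$ the variable $\Xi_T$ would have density $h_{\eps^2T}$. The Cameron-Martin formula therefore gives
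$$
\int_Eh_{\eps^2T}=\E\Big[\one_E(\Xi_T)\,e^{-\int\ell\cdot d\mathsf w-\frac12\int|\ell|^2dt}\Big]\ge\frac12\exp\Big(-\frac1{4\eps^2T}-\frac2\eps\Big).
$$
For $y\in E$ we have $h_{\eps^2\eta}(y^{-1}z)\ge c\,\eps^{-Q}e^{-C\eta/\eps^2}$. By the semigroup property,
$$h_1(\delta_{1/\eps}z)=\eps^Qh_{\eps^2}(z)\ge c\exp\big(-1/(4\eps^2)-C\eta/\eps^2\big).$$
This is \eqref{varadhan} for large $|x|$. For bounded $|x|$ it follows from \eqref{gauss}.

\step3 Put $M(R)=\max_{|x|\le R}|\nabla_\G\log h_1(x)|$ and $\omega=1-1/(4\kappa)$. For $|x|=R$ we have
$$
|\nabla_\G h_1(x)|\le\int h_{3/4}(xy^{-1})\,|\nabla_\G h_{1/4}(y)|\,dy .
$$
Since $|\nabla_\G h_{1/4}(y)|\le2M(2|y|)h_{1/4}(y)$, the region $|y|\le R/4+R^\omega$ contributes at most $2M(R/2+2R^\omega)h_1(x)$. In the remaining region we use \eqref{upgrad}, rescaled, together with
$$
\tfrac13|xy^{-1}|^2+|y|^2\ge\tfrac13(R-|y|)^2+|y|^2=\tfrac14R^2+\tfrac43(|y|-R/4)^2 .
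$$
Its contribution is at most $C\exp(-R^2/4-R^{2\omega})$. Since $2\omega>2-1/\kappa$, this is at most $h_1(x)$ for large $R$, by \eqref{varadhan}.

Thus $M(R)\le2M(R')+C_1$ for $R\ge1$, where $R'=\frac R2(1+4R^{\omega-1})$. In other words,
$$
\frac{M(R)+C_1}R\le(1+4R^{\omega-1})\,\frac{M(R')+C_1}{R'} .
$$
For large $R$ we have $R'\le3R/4$, so the product of the factors obtained by iteration is bounded. Hence $M(R)\le C(1+R)$.
\end{proof}

\section{Bernstein functions of subelliptic Laplacians}\label{operators}

Let $\phi$ be as in \eqref{bernstein}. The operator $\phi(\cL)$ is defined by the spectral theorem, and on Schwartz functions it is given by
\begin{equation}\label{phillips}
\phi(\cL)f=af+\beta\cL f+\int_{(0,\infty)}(f-f*h_t)\,\mu(dt).
\end{equation}
Outside the support of $f$ we have $\phi(\cL)f=-f*j$, where
$$
j(x):=\int_{(0,\infty)}h_t(x)\,\mu(dt)=j(x^{-1}),\qquad x\ne0 .
$$
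The kernel $j$ is continuous away from $0$, and \eqref{gauss} gives
\begin{equation}\label{jnu}
c\,\nu(C|x|)\le j(x)\le C\,\nu(|x|/2).
\end{equation}

\begin{definition}\label{solution}
A function $u\in L^1_{\rm loc}(\G)$ is a \emph{solution} of $\phi(\cL)u=0$ in an open set $\Omega$ if, for every $\psi\in\cD(\Omega)$, the function $u\,\phi(\cL)\psi$ is integrable on $\G$ and has integral zero. A \emph{nonnegative} solution is one that is nonnegative on all of $\G$.
\end{definition}

The solutions considered in \cite{FF} are solutions in this sense, because $\cL^s$ is self-adjoint.

The equation is left invariant. If $u$ is a solution for $\phi$, then $u\circ\delta_r$ is a solution for
\begin{equation}\label{scaling}
\phi_r(\lambda):=\phi(r^{-2}\lambda)/\phi(r^{-2}).
\end{equation}
The functions \eqref{thetanu} associated with $\phi_r$ are $\rho\mapsto\theta(r\rho)$ and $\rho\mapsto r^Q\nu(r\rho)/\phi(r^{-2})$. Hence $(C_A)$ for $\phi$ at scale $r\rho$ is the same as $(C_A)$ for $\phi_r$ at scale $\rho$.

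In the rest of this section $\phi$ is \emph{normalized}, meaning that $\phi(1)=1$. We put
\begin{gather*}
\mu_1:=\beta+\int_{(0,1]}t\,\mu(dt),\qquad\mu_k:=\int_{(0,1]}t^k\,\mu(dt)\quad(k\ge2),\\
q:=a+\mu((1,\infty)),\qquad J:=\int_{(1,\infty)}t^{-Q/2}\mu(dt),\qquad j_1:=\int_{(1,\infty)}h_t\,\mu(dt).
\end{gather*}
The sequence $\mu_k$ is nonincreasing. From \eqref{bernstein} and $\theta(1)=\beta+\int te^{-t}\mu(dt)$ we get
\begin{equation}\label{elem}
1\le\mu_1+q\le2,\qquad\mu_1\le3\theta(1),\qquad J\le e^T\theta(1)+2T^{-Q/2}\quad(T>1).
\end{equation}
In particular, $\theta(1)\le1/6$ implies $\mu_1\le1/2\le q$. Also, $\mu_1$ and $J$ tend to $0$ with $\theta(1)$, uniformly in $\phi$. For $K\ge1$, concavity gives $\phi(K^{-2})\ge K^{-2}$, and therefore
\begin{equation}\label{thetaK}
\theta(K)\le\phi'(K^{-2})\le\mu_1+C_KJ .
\end{equation}
We also note that
\begin{equation}\label{Jnu}
cJ\le\nu(1)\le J+C_k\mu_k,\qquad cJe^{-C|x|^2}\le j_1(x)\le CJ,
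\end{equation}
and that $\|\phi(\cL)f\|_\infty\le C(\|f\|_\infty+\|\cL f\|_\infty)$, by \eqref{phillips}.

\begin{lemma}\label{kernel}
There is $C_0=C_0(\G)$ such that, for $L\ge1$, $|y|\ge2$, $x\ne0$ and $d_c(x,y)\le6$,
$$
j(y)\le e^{C_0L\,d_c(x,y)}j(x)+C_0\,\nu(1)\,e^{-L|y|}.
$$
\end{lemma}

\begin{proof}
If $t\ge|y|/10L$, then Proposition \ref{loggrad} gives $|\nabla_\G\log h_t|\le C_0L$ along a geodesic from $y$ to $x$. So $h_t(y)\le e^{C_0Ld_c(x,y)}h_t(x)$. If $t<|y|/10L$, then $h_t(y)\le Ct^{-Q/2}e^{-1/4t}e^{-L|y|}$ by \eqref{gauss}. Now integrate with respect to $\mu$.
\end{proof}

We next recall the probabilistic description of $\phi(\cL)$; see \cite{SSV}. Let $S^0$ be the subordinator with drift $\beta$ and L\'evy measure $\mu|_{(0,1]}$. Let $\xi$ be an independent exponential time of rate $q$, with $\xi=\infty$ if $q=0$. The subordinator $S$ with Laplace exponent $\phi$ agrees with $S^0$ on $[0,\xi)$. At time $\xi$ it makes an independent jump with law $q^{-1}(\mu|_{(1,\infty)}+a\delta_\infty)$, and then it starts afresh.

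Take $W$ independent of $S$, and let $W_\infty$ be a cemetery point at which all functions vanish. Then $Z_t:=W_{S_t}$ is a symmetric Feller process whose generator equals $-\phi(\cL)$ on $\cD(\G)$. For $v\in\cD(\G)$ and an integrable stopping time $\tau$, Dynkin's formula reads
\begin{equation}\label{dynkin}
v(x)=\E_xv(Z_\tau)+\E_x\int_0^\tau\phi(\cL)v(Z_t)\,dt .
\end{equation}

When $q>0$ we put $Y:=S^0_\xi$. Expanding $\E e^{zY}=\big(1-q^{-1}\sum_{k\ge1}\mu_kz^k/k!\big)^{-1}$ near $z=0$, we find
\begin{equation}\label{moments}
\E Y^k=k!\sum_{l=1}^kq^{-l}\sum_{\substack{k_1+\dots+k_l=k\\k_i\ge1}}\frac{\mu_{k_1}\cdots\mu_{k_l}}{k_1!\cdots k_l!}.
\end{equation}

For a ball $D$, let $\tau_D$ be the exit time of $Z$ from $D$, and let $G_Df(x):=\E_x\int_0^{\tau_D}f(Z_t)\,dt$. This function vanishes outside $D$. The operator $G_D$ is symmetric with respect to Lebesgue measure \cite[Chapter 4]{FOT}.

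\begin{lemma}\label{green}
Let $D$ be a ball of radius $R$, and let $f\ge0$ be a bounded Borel function vanishing outside $D$.
\begin{itemize}
\item[i)] $G_D1\le C_R$, and $\int G_Df\;\phi(\cL)\psi=\int f\psi$ for all $\psi\in\cD(D)$.
\item[ii)] If $B_c(x,1/8)\subset D$, then $G_D\one_{B_c(x,1/8)}(x)\ge c$.
\item[iii)] If $q\ge1/2$, then $G_Df\le2\,\E[f*h_Y]+C_RJ\int f$.
\item[iv)] If $q\ge1/2$ and $D\supset B_\Lambda$, and $f$ vanishes outside $B_5$, then $G_Df\ge\frac14\E[f*h_Y;\,Y\le25]$ in $B_5$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\PP(S_2\le1)\le e\,\E e^{-S_2}=e^{-1}$, and $\PP_x(W_t\notin D)\ge c_R$ for $t\ge1$. So $\PP_x(\tau_D>2)\le1-c_R/2$, and the Markov property bounds $G_D1$. By \eqref{dynkin}, $G_D\phi(\cL)\psi=\psi$ for $\psi\in\cD(D)$, and symmetry completes the proof of i).

For ii), apply \eqref{dynkin} to a bump function $v\in\cD(B_c(x,1/8))$ with $v(x)=1$, taking for $\tau$ the exit time from this ball.

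For iii), the strong Markov property at time $\xi$ gives
$$G_Df(x)\le q^{-1}\E[f*h_Y(x)]+\E_xG_Df(Z_\xi).$$
The law of $Z_\xi$ on $\G$ has a density bounded by $CJ/q$, and $\int G_Df=\int f\,G_D1\le C_R\int f$.

For iv), keep only those times $t<\xi$ for which $W$ has stayed in $D$ up to time $S^0_t$. Then use Lemma \ref{dirichlet} and $q\le2$.
\end{proof}

We now bound solutions from above. For $|y|\ge5$ put $j^*(y):=\sup_{z\in B_3}j(z^{-1}y)$.

\begin{proposition}\label{upper}
Let $u$ be a nonnegative solution in $B_5$. Then $u$ coincides a.e.\ in $B_1$ with a continuous function, and
\begin{equation}\label{up1}
\sup_{B_1}u\le C\int_{B_5}u .
\end{equation}
If $q\ge1/2$, then for every integer $k\ge1$ we also have
\begin{equation}\label{up2}
\sup_{B_1}u\le C_k\,(J+\E Y^k)\int_{B_5}u+3\int_{\G\setminus B_5}u\,j^* .
\end{equation}
\end{proposition}

\begin{proof}
\step1 Fix $\psi_0\in\cD(B_5)$ with $\psi_0\ge\one_{B_4}$. By Lemma \ref{ujs} and the symmetry of $j$, for $|y|\ge5$ we have
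$$j^*(y)\le C\int_{B_4}j(z^{-1}y)\,dz\le-C\phi(\cL)\psi_0(y).$$
Testing the equation with $\psi_0$ gives
\begin{equation}\label{tail}
\int_{\G\setminus B_5}u\,j^*\le C\int_{B_5}u\,\phi(\cL)\psi_0\le C\int_{B_5}u .
\end{equation}

\step2 Let $\sigma:=\inf\{s:S_s>1\}$ and $V(dt):=\E\int_0^\sigma\one\{S_s\in dt\}\,ds$. The measure $V$ is carried by $[0,1]$, and its mass is at most $e\,\E\int_0^\infty e^{-S_s}ds=e<3$. Splitting $1/\phi(\lambda)=\E\int_0^\infty e^{-\lambda S_s}ds$ at time $\sigma$, we get
$$
\phi(\lambda)\int e^{-\lambda t}\,V(dt)=1-\E e^{-\lambda S_\sigma}.
$$
Put $g:=\int h_t\,V(dt)$ and $p:=\E h_{S_\sigma}$, with $h_\infty=0$. By the spectral theorem,
$$\phi(\cL)(\psi*g)=\psi-\psi*p\qquad\text{for }\psi\in\cD(\G).$$
Since $S_\sigma\ge1$, the function $p$ is bounded and continuous.

Fix $\chi\in\cD(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Then $g_0:=\chi g$ is a positive measure of mass less than $3$, and $g_1:=(1-\chi)g$ is a Schwartz function by \eqref{gauss}. We obtain
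\begin{equation}\label{parametrix}
\phi(\cL)(\psi*g_0)=\psi-\psi*P,\qquad P:=p+\phi(\cL)g_1 .
\end{equation}
The function $P$ is continuous. Letting $\psi$ tend to the Dirac mass shows that $P(y)=\int j(w^{-1}y)\,g_0(dw)$ for $|y|>2$. Hence
$$
0\le P(x^{-1}y)\le3j^*(y)\qquad\text{for }x\in B_1,\ |y|\ge5 .
$$

If $\psi\in\cD(B_1)$, then $\psi*g_0\in\cD(B_3)$ is an admissible test function. By \eqref{parametrix}, \eqref{tail} and Fubini's theorem,
$$
u(x)=\int_\G u(y)\,P(x^{-1}y)\,dy\qquad\text{for a.e. }x\in B_1 .
$$
The right-hand side is continuous in $B_1$ by dominated convergence. It is at most $\|P\|_\infty\int_{B_5}u+3\int_{\G\setminus B_5}uj^*$.

\step3 It remains to bound $\|P\|_\infty$. For $|x|\ge1$ and $t\le1$, the kernel $h_t(x)$ and its horizontal derivatives of order at most two are bounded by $C_kt^k$. Thus
$$
\|P\|_\infty\le C\,\E S_\sigma^{-Q/2}+C_k\int t^k\,V(dt).
$$
For $k=1$ the right-hand side is at most $C$, which together with \eqref{tail} proves \eqref{up1}.

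Now let $q\ge1/2$. Since $\sigma\le\xi$, we have $V(dt)\le q^{-1}\PP(Y\in dt)$, so $\int t^kV(dt)\le2\,\E Y^k$. If $\sigma<\xi$, then $Y>1$. If $\sigma=\xi$, then $S_\sigma$ is at least the size of the jump at $\xi$. Therefore
$$\E S_\sigma^{-Q/2}\le\PP(Y>1)+J/q\le\E Y^k+2J,$$
and \eqref{up2} follows.
\end{proof}

By translation and scaling, every nonnegative solution in $\Omega$ has a representative that is continuous in $\Omega$. We always use this representative. We turn to lower bounds.

\begin{proposition}\label{lower}
Let $u$ be a nonnegative solution in $B_{\Lambda+1}$. Then
\begin{equation}\label{low1}
J\int_{B_5}u+\inf_{z\in B_3}\int_{\G\setminus B_5}u(y)\,j(z^{-1}y)\,dy\le C\inf_{B_1}u .
\end{equation}
If $\mu_1>0$, we also have
\begin{equation}\label{low2}
\int_{B_5}u\le e^{C/\sqrt{\mu_1}}\inf_{B_1}u .
\end{equation}
\end{proposition}

\begin{proof}
Let $5\le R\le\Lambda+1$, and let $\zeta\in\cD(B_1)$ be nonnegative with $\int\zeta=1$. Put
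$$
v:=\zeta*(u\one_{B_R})\in\cD(\G),\qquad F:=(u\one_{\G\setminus B_R})*j .
$$
By Definition \ref{solution}, $\phi(\cL)(u\one_{B_R})=F$ in $B_R$ in the sense of distributions. Left invariance then gives
\begin{equation}\label{molly}
\phi(\cL)v=\zeta*F\ge0\qquad\text{in }B_{R-1}.
\end{equation}
As $\zeta$ concentrates at $0$, $v$ tends to $u$ locally uniformly in $B_R$.

To prove \eqref{low1}, take $R=5$, and fix $\psi\in\cD(B_2)$ with $\psi\ge0$ and $\psi=1$ on $B_1$. Let $t_0\ge0$ be the largest number such that $v\ge t_0\psi$. Then $t_0\le\inf_{B_1}v$, and the nonnegative function $w=v-t_0\psi$ vanishes at some $x_0\in B_2$. By \eqref{phillips}, $\phi(\cL)w(x_0)\le-w*j_1(x_0)$. Hence
$$
\zeta*F(x_0)+v*j_1(x_0)\le t_0\big(\phi(\cL)\psi+\psi*j_1\big)(x_0)\le C\inf_{B_1}v .
$$
The first term on the left is at least $\inf_{B_3}F$. The second is at least $cJ\int v=cJ\int_{B_5}u$, by \eqref{Jnu}. Letting $\zeta$ concentrate gives \eqref{low1}.

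To prove \eqref{low2}, take $R=\Lambda+1$ and $D=B_\Lambda$, and put $\eta=\sqrt{\mu_1}\le\sqrt2$ and $t=1/\eta$. The variable $S^0_t$ has mean $\eta$ and variance $t\mu_2\le\eta$. The Paley-Zygmund and Markov inequalities give
$$
\PP(\eta/2<S_t^0\le25)\ge\frac{\eta}{4(1+\eta)}-\frac\eta{25}\ge\frac\eta{20}.
$$
Also $\PP(\xi>t)\ge e^{-2/\eta}$. For $x\in B_1$ we now use \eqref{dynkin} with $\tau=\min(t,\tau_D)$, then \eqref{molly}, and finally Lemma \ref{dirichlet} and \eqref{gauss}:
\begin{align*}
v(x)\ge\E_x[v(Z_t);\,t<\tau_D]&\ge\frac{\eta}{20}\,e^{-2/\eta}\inf_{\eta/2<s\le25}\int_{B_5}h_s^D(x,y)v(y)\,dy\\
&\ge e^{-C/\eta}\int_{B_5}v .
\end{align*}
Letting $\zeta$ concentrate gives \eqref{low2}.
\end{proof}

\section{Main results}\label{main}

Let $\phi$ be a nonconstant Bernstein function. We denote by $H(r,b)$ the best constant in \eqref{harnack} for nonnegative solutions in $B_c(x,br)$. It does not depend on $x$. Each point of a ball is joined to the center by a geodesic inside the ball. Chaining along these geodesics gives, for $b,b'>1$,
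\begin{equation}\label{chain}
H(r,b)\le H(r/K,b')^{2K+2}\qquad\text{if }K\ge\max\{1,\,b'/(b-1)\}.
\end{equation}

\begin{theorem}\label{universal}
For every nonconstant Bernstein function $\phi$, every $r>0$ and every $b>1$,
$$
H(r,b)\le\exp\big(C_b/\sqrt{\theta(r)}\big).
$$
\end{theorem}

\begin{proof}
Let $K=\max\{1,(\Lambda+1)/(b-1)\}$. By \eqref{scaling} we may assume that $r=K$ and that $\phi$ is normalized. By \eqref{thetaK}, either $\mu_1\ge\theta(K)/2$ or $J\ge c_b\,\theta(K)$. We combine \eqref{up1} with \eqref{low2} in the first case, and with \eqref{low1} in the second. In both cases $H(1,\Lambda+1)\le\exp(C_b/\sqrt{\theta(K)})$. Now apply \eqref{chain}.
\end{proof}

\begin{remark}
The order $\theta^{-1/2}$ is optimal in every Carnot group. For $\phi(\lambda)=1+\eps\lambda$ we have $\theta(1)=\eps/(1+\eps)$. If $x_1$ is the coordinate corresponding to $X_1$, then $u=e^{x_1/\sqrt\eps}$ is a solution in $\G$. Hence $H(1,b)\ge e^{2/\sqrt\eps}$.
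\end{remark}

The next two propositions deal with the scales at which $\theta$ is small.

\begin{proposition}\label{sufficiency}
Let $\phi$ be normalized and satisfy $(C_A)$ at all scales $r\le1$. If $\theta(1)\le1/A$, then $H(1,\Lambda+1)\le C_A$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $A$. Since $A\ge6$, we have $\mu_1\le1/2\le q$.

\step1 We show that
\begin{equation}\label{s1}
\mu_1^A\le C\nu(1)\le CJ .
\end{equation}
The first inequality follows from \eqref{Cb} and \eqref{elem}. For the second, we use \eqref{Ca} and split the integral defining $\nu(\rho)$ at $t=1$:
$$
\nu(1)\le A^\rho\nu(\rho)\le A^\rho\big(J+e^{-(\rho^2-1)/4}\nu(1)\big).
$$
It suffices to choose $\rho\ge1$ with $A^\rho e^{-(\rho^2-1)/4}\le1/2$.

\step2 We show that $\E Y^k\le CJ$ for some $k$ depending only on $A$. Let $\rho_0$ be the infimum of those $\rho\in(0,1]$ for which $\theta\le1/A$ on $[\rho,1]$. At each positive scale $\rho\in[\rho_0,1]$, \eqref{Ca} gives $\nu(\rho)\le A^2\nu(2\rho)$. Since $\nu$ is nonincreasing, iteration gives $\nu(\rho)\le A^2\rho^{-d}\nu(1)$ with $d=2\log_2A$. Consequently
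$$
\mu\big((\rho^2/4,\rho^2]\big)\le C\rho^Q\nu(\rho)\le C\rho^{-d}\nu(1)
$$
for these $\rho$. Fix an integer $N>d$. Summing over dyadic $\rho$, we obtain $\int_{(\rho_0^2,1]}t^N\mu(dt)\le C\nu(1)$.

If $\rho_0>0$, then $\theta(\rho_0)=1/A$ by continuity. So \eqref{Cb} at scale $\rho_0$ gives
$$
\int_{(0,\rho_0^2]}t^N\mu(dt)\le2\rho_0^{2N}\phi(\rho_0^{-2})\le2A^A\rho_0^{2N+Q}\nu(\rho_0)\le C\nu(1).
$$
In all cases, therefore, $\mu_N\le C\nu(1)\le CJ$.

Take $k=N\lceil A\rceil$. Each product in \eqref{moments} either contains a factor of index at least $N$, or has at least $A$ factors. All factors are at most $\mu_1\le1$. Hence $\E Y^k\le C(\mu_N+\mu_1^A)\le CJ$, by \eqref{s1}.

\step3 By \eqref{jnu} and \eqref{Ca}, $j(y)\ge c\,\nu(1)e^{-C|y|}$ for $|y|\ge2$. If $L$ is large enough, the last term in Lemma \ref{kernel} is thus at most $j(y)/2$. It follows that $j(y)\le Cj(x)$ whenever $|x|,|y|\ge2$ and $d_c(x,y)\le6$. By the symmetry of $j$,
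$$
j^*(y)\le C\inf_{z\in B_3}j(z^{-1}y)\qquad\text{for }|y|\ge5 .
$$
Together with Step 2, this shows that the right-hand side of \eqref{up2} is at most a constant times the left-hand side of \eqref{low1}. The proposition follows.
\end{proof}

\begin{proposition}\label{necessity}
Let $\phi$ be normalized, and suppose that $H(r,2)\le H$ for all $r\le1$. Then $\phi$ satisfies $(C_A)$ at scale $1$, for some $A$ depending only on $\G$ and $H$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $H$. We assume that $\theta(1)\le\eps$, where $\eps\le1/6$ will be chosen depending only on $\G$ and $H$. Then $q\ge1/2$, and by \eqref{elem} we can make $\mu_1$ and $J$ as small as we wish. Let $f_i\in\cD(B_{1/i})$ be nonnegative with $\int f_i=1$.

\step1 We first apply the Harnack inequality to Green potentials. Let $R\ge\Lambda$, $D=B_{R+2}$ and $x_\rho=\exp(\rho X_1)$. By Lemma \ref{green} i), $u_i:=G_Df_i$ is a nonnegative solution in $D\setminus\overline{B}_{1/i}$. The bounds in Lemma \ref{green} iii) and iv) are continuous functions of $x$, so they also hold for the continuous representative of $u_i$.

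Apply the hypothesis in the balls $B_c(x_\rho,\min\{\rho/4,1\})$ along the geodesic $\rho\mapsto x_\rho$. This yields an integer $N\ge2$, depending only on $H$, such that
$$
u_i(x_\rho)\le C\rho^{-N}e^{CR}\,u_i(x_R)\qquad\text{for }2/i<\rho\le2 .
$$
Let $i\to\infty$ and use Lemma \ref{green} iii), iv) and \eqref{gauss}. For $0<\rho\le2$ we get
$$
\rho^{-Q}\,\PP(\rho^2/4<Y\le\rho^2)\le C\rho^{-N}e^{CR}\big(\E h_Y(x_R)+C_RJ\big),
$$
where $h_0(x_R)=0$. Multiplying by $\rho^{2N+Q}$ and summing over dyadic $\rho$, we obtain
\begin{equation}\label{n1}
\E[Y^N;\,Y\le4]\le Ce^{CR}\big(\E h_Y(x_R)+C_RJ\big).
\end{equation}

\step2 We show that $I:=\E Y^N$, which is finite by \eqref{moments}, satisfies $I\le CJ$. Up to a null set, $\{Y>1\}$ is the event that $S^0$ passes above $1$ before time $\xi$. At the passage time we have $S^0\le2$, because the jumps of $S^0$ are at most $1$. On this event, therefore, $Y\le2+Y'$, where $Y'$ is conditionally distributed as $Y$ by the strong Markov property. Since $\PP(Y>1)\le\E Y\le2\mu_1$,
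\begin{equation}\label{n2}
\E[Y^N;\,Y>4]\le\PP(Y>1)\,\E[(2+Y)^N;\,Y>2]\le2^{N+1}\mu_1I .
\end{equation}
By \eqref{gauss}, $h_t(x_R)\le Ce^{-R^2/40}t^N$ for $t\le4$, and $h_t\le C$ for $t>4$. So \eqref{n2} gives $\E h_Y(x_R)\le C(e^{-R^2/40}+\mu_1)I$. Adding \eqref{n1} and \eqref{n2}, we find
$$
I\le Ce^{CR}\big(e^{-R^2/40}+\mu_1\big)I+C_RJ .
$$
Choose first $R$ large and then $\eps$ small, so that the first term is at most $I/2$. Then $I\le CJ$.

All terms in \eqref{moments} are nonnegative and $q\le2$, so $\mu_1^N+\mu_N\le CJ$. By \eqref{thetaK} with $K=1$, \eqref{Jnu} and $J\le2$, we conclude that
\begin{equation}\label{n3}
\theta(1)^N\le CJ,\qquad cJ\le\nu(1)\le CJ .
\end{equation}
In particular $\nu(1)>0$.

\step3 We next apply the Harnack inequality to Poisson kernels. We claim that, for $L$ large and $\eps$ small,
\begin{equation}\label{n4}
j(x)>\nu(1)e^{-L|x|}\qquad\text{for all }|x|\ge1 .
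\end{equation}
By \eqref{Jnu} and \eqref{n3}, $j(x)\ge c\,\nu(1)e^{-C|x|^2}$. So \eqref{n4} holds for $1\le|x|\le10$ once $L$ is large. Suppose that it fails somewhere, and let $z$ be a point of least norm $\rho$ at which it fails. Then $\rho>10$ and $j(z)=\nu(1)e^{-L\rho}$.

Let $D=B_c(z,4)$. For $y\in D$ we have $2|y|\ge\rho$, so Lemma \ref{kernel} with $2L$ in place of $L$ gives
\begin{equation}\label{n5}
j(y)\le\big(e^{2C_0L\,d_c(y,z)}+C_0\big)\,j(z).
\end{equation}
Let $z'$ be the point at distance $1/2$ from $z$ on a geodesic from $0$ to $z$. Points of $B_c(z',1/4)$ have norm less than $\rho-1/4$. By the minimality of $\rho$,
\begin{equation}\label{n6}
j\ge e^{L/4}j(z)\qquad\text{in }B_c(z',1/4).
\end{equation}

For $\psi\in\cD(D)$ we have $\int f_i\,\phi(\cL)\psi=-\int\psi\,(f_i*j)$. By Lemma \ref{green} i), the function $f_i+G_D(f_i*j)$ is therefore a nonnegative solution in $D$. It converges to $G_Dj$ uniformly in $D$. Hence
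\begin{equation}\label{n7}
\operatorname*{ess\,sup}_{B_c(z,1)}G_Dj\le H\operatorname*{ess\,inf}_{B_c(z,1)}G_Dj .
\end{equation}

By \eqref{n6} and Lemma \ref{green} ii), $G_Dj\ge c\,e^{L/4}j(z)$ in $B_c(z',1/8)$. Now let $x\in B_c(z,1/L)$. By Lemma \ref{green} iii) and Chebyshev's inequality, since $\E_0|W_t|^2=Ct$,
$$
G_D\one_{D\setminus B_c(x,1/L)}(x)\le2\,\PP_0(|W_Y|\ge1/L)+CJ\le C(L^2\mu_1+J).
$$
We use \eqref{n5} separately on $B_c(x,1/L)$ and on the rest of $D$, together with $G_D1\le C$. This gives
$$
G_Dj(x)\le C\big(1+e^{8C_0L}(L^2\mu_1+J)\big)\,j(z).
$$
Thus \eqref{n7} implies
$$e^{L/4}\le C\big(1+e^{8C_0L}(L^2\mu_1+J)\big),$$
with $C$ independent of $L$ and $\eps$. This is false if we choose first $L$ large and then $\eps$ small. So \eqref{n4} holds.

\step4 By \eqref{n4} and \eqref{jnu}, $\nu(\rho)\ge c\,e^{-2L\rho}\nu(1)$ for all $\rho\ge1$. This gives \eqref{Ca} at scale $1$ when $A$ is large. If moreover $A\ge\max\{N,1/\eps\}$ and $\theta(1)\le1/A$, then \eqref{n3} gives
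$$\theta(1)^A\le A^{N-A}\theta(1)^N\le CA^{N-A}\nu(1).$$
For large $A$ this is \eqref{Cb}.
\end{proof}

\begin{theorem}\label{thmain}
Let $\phi$ be a nonconstant Bernstein function and $0<r_0\le\infty$. The following statements are equivalent:
\begin{itemize}
\item[i)] $\sup_{r<r_0}H(r,b)<\infty$ for some $b>1$;
\item[ii)] $\sup_{r<r_0}H(r,b)<\infty$ for every $b>1$;
\item[iii)] there is $A$ such that $\phi$ satisfies $(C_A)$ at every scale $r<r_0$.
\end{itemize}
The bound in {\rm ii)} depends only on $\G$, $b$ and $A$. The constant $A$ depends only on $\G$ and on the data in {\rm i)}.
\end{theorem}

\begin{proof}
Assume i). By \eqref{chain}, $H(r,2)$ is bounded for $r<r_0$. Proposition \ref{necessity}, applied to each $\phi_r$ with $r<r_0$, gives iii).

Assume iii), and let $r<r_0$. If $\theta(r)>1/A$, we apply Theorem \ref{universal}. Otherwise we apply Proposition \ref{sufficiency} to $\phi_r$. In both cases $H(r,\Lambda+1)\le C_A$, and \eqref{chain} gives ii).

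Clearly ii) implies i).
\end{proof}

\begin{remark}\label{probabilistic}
In \cite{MM} one has $\G=\R^n$ and $a=0$, and harmonicity is defined by the mean value property $u(x)=\E_xu(Z_{\tau_D})$. Theorem \ref{thmain} also holds with this definition.

Indeed, the solutions used in Proposition \ref{necessity} are harmonic in this sense by the strong Markov property; for Step 3, note that \eqref{dynkin} gives $f_i+G_D(f_i*j)=\E_\cdot f_i(Z_{\tau_D})$. Conversely, let $D$ be a ball and $w=\E_\cdot F(Z_{\tau_D})$. If $F\in\cD(\G)$, then $w=F-G_D\phi(\cL)F$, which is a solution in $D$ by Lemma \ref{green} i). A monotone class argument extends this conclusion to all bounded Borel $F$, and $w$ is continuous in $D$ by \cite[Theorem 1.7]{GK}. A nonnegative harmonic function is an increasing limit of such functions $w$, so it inherits \eqref{harnack}.
\end{remark}

\begin{corollary}\label{powers}
For every $b>1$ there is $C$, depending only on $\G$ and $b$, such that \eqref{harnack} holds for all $s\in(0,1]$, all $x\in\G$, all $r>0$ and all nonnegative solutions of $\cL^su=0$ in $B_c(x,br)$.
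\end{corollary}

\begin{proof}
Here $\theta\equiv s$, so only $s\le1/A$ needs to be checked. In this range
$$
\nu(r)=\frac{4^s\,s\,\Gamma(Q/2+s)}{\pi^{Q/2}\,\Gamma(1-s)}\;r^{-Q-2s}.
$$
Thus $\nu(\rho)/\nu(r)\ge(\rho/r)^{-Q-1}$ for $\rho\ge r$, and $r^Q\nu(r)/\phi(r^{-2})\ge cs$. So $(C_A)$ holds with $A$ depending only on $Q$.
\end{proof}

\begin{corollary}\label{examples}
Put $r_k:=2^{-k^2}$ for $k\ge1$.
\begin{itemize}
\item[i)] The operator $\log(1+\cL)$ satisfies the invariant Harnack inequality with $r_0=\infty$.
\item[ii)] If $\mu$ has bounded support, the inequality holds for $r<r_0$ if and only if $\inf_{r<r_0}\theta(r)>0$.
\item[iii)] For the complete Bernstein function $\phi(\lambda)=\sum_k\lambda/(\lambda+r_k^{-2})$, the inequality fails in every Carnot group and for every $r_0$.
\item[iv)] Let $Q_0\ge1$ be an integer, and let $a=\beta=0$ and
$$
\mu(dt)=t^{-3/2}\one_{(1,\infty)}(t)\,dt+\sum_kr_k^{Q_0+1/2}\,\delta_{r_k^2}(dt),
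$$
where $\delta_{r_k^2}$ is a Dirac mass. Then, for any $r_0$, the inequality holds if and only if $Q\le Q_0$.
\end{itemize}
\end{corollary}

\begin{proof}
i) Here $\mu(dt)=e^{-t}t^{-1}dt$, and $\theta(r)\ge1/2$ for $r\ge1$. For all $\rho>0$ we have $c\rho^{-Q}e^{-2\rho}\le\nu(\rho)\le C\rho^{-Q}$, which gives \eqref{Ca} for $r\le1$. Since $\theta(r)\phi(r^{-2})\le1$, it also gives \eqref{Cb} when $r\le1$, $\theta(r)\le1/A$ and $A$ is large.

ii) If $\mu=0$, then \eqref{Cb} fails at every scale. Otherwise $\nu$ is positive and has Gaussian decay, so \eqref{Ca} fails at every scale.

iii) The function $\lambda\phi'(\lambda)$ is bounded and $\phi$ is unbounded, so $\theta(r)\to0$ as $r\to0$. We have $\rho^Q\nu(\rho)=\sum_k\Psi(\rho/r_k)$, where
$$
0<\Psi(\rho):=\rho^Q\int_0^\infty(4\pi t)^{-Q/2}e^{-t-\rho^2/4t}\,dt\le C\min\{\rho,\,e^{-\rho/2}\}.
$$
Hence $(Kr_k)^Q\nu(Kr_k)\to\Psi(K)$ as $k\to\infty$, for every $K>0$. If $(C_A)$ held at all small scales, \eqref{Ca} with $r=Kr_k$ and $\rho=2r$ would give $\Psi(2K)\ge A^{-2}\Psi(K)$ for every $K$. This contradicts the exponential decay of $\Psi$.

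iv) Here $\phi(r^{-2})$ is comparable with $(1+r)^{-1}$. Since $\int t^{-1/2}\mu(dt)<\infty$, we have $\lambda\phi'(\lambda)\le C\lambda^{-1/2}$, and so $\theta(r)\le C\min\{1,r\}$.

If $Q\le Q_0$, the atoms contribute at most $Ce^{-r^2}$ to $\nu(r)$. Thus $\nu(r)$ is comparable with $(1+r)^{-Q-1}$, which gives \eqref{Ca}. Moreover,
$$r^Q\nu(r)/\phi(r^{-2})\ge c\min\{1,r\}^Q\ge c\,\theta(r)^Q,$$
which gives \eqref{Cb} when $\theta(r)\le1/A$ and $A$ is large.

If $Q>Q_0$, then $r_k^{Q-Q_0-1/2}\nu(Kr_k)\to(4\pi)^{-Q/2}e^{-K^2/4}$ as $k\to\infty$, for every $K>0$. As in iii), this is incompatible with \eqref{Ca}.
\end{proof}

\begin{remark}
Neither inequality in $(C_A)$ can be dropped. If we restrict the measure $e^{-t}t^{-1}dt$ to $(0,1)$, we obtain a Bernstein function comparable with $\log(1+\lambda)$. It satisfies \eqref{Cb} at small scales, but the Harnack inequality fails by Corollary \ref{examples} ii). On the other hand, the counterexample in \cite[Example 1.15]{M} has a doubling kernel, so it satisfies \eqref{Ca}.
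\end{remark}

\end{document}
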